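\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Unimodularity of envelopes of approximate lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Bj\"orklund and Hartnick that a locally compact second countable group which contains a strong or a uniform approximate lattice is unimodular. Both cases follow from one volume estimate and dominated convergence.

The same estimate applies to approximate lattices defined by stationary measures, which answers a question of these authors. We also shorten their proof that approximate lattices in nilpotent groups are uniform.
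\end{abstract}

\section{Introduction}

\subsection{Approximate lattices}

Approximate lattices were introduced by Bj\"orklund and Hartnick \cite{BH} as a common generalization of lattices and of Meyer's quasi-crystals. We begin with their definitions.

Throughout, $G$ is a locally compact second countable (lcsc) group. A subset $\Lambda\subset G$ is an \emph{approximate subgroup} if $e\in\Lambda=\Lambda^{-1}$ and $\Lambda^2\subset F\Lambda$ for some finite set $F\subset G$. It is \emph{uniformly discrete} if $e$ is isolated in $\Lambda^{-1}\Lambda$. The \emph{hull} $X_\Lambda$ is the closure of $\{g\Lambda\mid g\in G\}$ in the compact metrizable space $\mathcal C(G)$ of closed subsets of $G$ with the Chabauty--Fell topology, on which $G$ acts by left translations.

A probability measure $\nu$ on $X_\Lambda$ is \emph{non-trivial} if $\nu(\{\emptyset\})=0$. A probability measure $\mu$ on $G$ is \emph{admissible} if it is absolutely continuous with respect to Haar measure and $G$ is the semigroup generated by its support. We call $\nu$ \emph{$\mu$-stationary} if $\mu*\nu=\nu$.

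\begin{definition}
A uniformly discrete approximate subgroup $\Lambda\subset G$ is
\begin{enumerate}[(i)]
\item a \emph{uniform approximate lattice} if $G=\Lambda K$ for some compact $K\subset G$;
\item a \emph{strong approximate lattice} if $X_\Lambda$ carries a non-trivial $G$-invariant probability measure;
\item an \emph{approximate lattice}, respectively a \emph{weak approximate lattice}, if $X_\Lambda$ carries a non-trivial $\mu$-stationary probability measure for every, respectively for some, admissible $\mu$.
\end{enumerate}
\end{definition}

\subsection{Unimodularity of envelopes}

Our purpose is to give a simple proof of the first main theorem of \cite{BH}.

\begin{theorem}[Unimodularity, see Subsection \ref{SecProof}]\label{Main}
If a lcsc group $G$ contains a strong approximate lattice or a uniform approximate lattice, then $G$ is unimodular.
\end{theorem}

This is \cite[Thm.~5.8]{BH}, without the assumption of compact generation made there in the uniform case. That assumption was first removed by Bj\"orklund, Hartnick and Stulemeijer \cite[App.~B]{BHS}.

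The proof in \cite{BH} treats the two cases separately. In the strong case, a periodization map $C_c(G)\to C(X_\Lambda)$ and the uniqueness of Haar measure show that the modular function is bounded on $\Lambda$. A second theorem, that $G=K\Lambda L$ for compact sets $K$ and $L$, extends the bound to $G$. In the uniform case one constructs a stationary measure on the hull and studies the harmonic density of its periodization. Machado \cite[Prop.~2]{M1} extended the strong case to his $\star$-approximate lattices, again by periodization.

The closest earlier argument is that of Hrushovski \cite[App.~A]{H}. He gives an elementary proof of unimodularity when $G=\Lambda B$ for a Borel set $B$ of finite left Haar measure. This covers the uniform case. To reach the strong case along that route, one must first produce such a set $B$ from a measure on the hull (cf.\ \cite[Prop.~3]{M1}).

The proof below needs neither a periodization map, nor a decomposition $G=K\Lambda L$, nor a fundamental set. Its idea is as follows. Let $K$ be compact and $P\in X_\Lambda$. When the modular function is small at $g$, the set $PKg$ fills only a small part of any fixed compact set. But the hypotheses say that, on average over $P$, it fills a proportion independent of $g$.

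In the uniform case this is a comparison of a packing with a covering, as in \cite{H} and as is classical for lattices, and we claim no novelty there. The new point is that the comparison can be made for each $P$ separately and then integrated over the hull, with no control on how the constant depends on $P$.

\subsection{Two complements}

Directly after \cite[Thm.~5.8]{BH} it is asked whether a non-amenable compactly generated group which contains an approximate lattice must be unimodular. We have not found an answer in the literature. Our estimate gives one, with no assumption on $G$.

\begin{theorem}[General approximate lattices, see Section \ref{SecStationary}]\label{Stationary}
If a lcsc group $G$ contains an approximate lattice, then $G$ is unimodular.
\end{theorem}

The approximate lattices in this theorem, also called BH-approximate lattices, form the widest of the classes compared in \cite{M2}. The statement is false for weak approximate lattices \cite[Sec.~5.4]{BH}.

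We also record a shortened form of the proof of \cite[Thm.~4.25]{BH}.

\begin{theorem}[Nilpotent groups, see Section \ref{SecNilpotent}]\label{Nilpotent}
In a nilpotent lcsc group, all weak approximate lattices are uniform approximate lattices.
\end{theorem}

Section \ref{SecUnimodular} contains the complete proof of Theorem \ref{Main}. Sections \ref{SecStationary} and \ref{SecNilpotent} treat the two complements and are not needed for it. No result of \cite{BH} is assumed.

\section{Unimodularity}\label{SecUnimodular}

\subsection{Notation}

We fix a left Haar measure $m$ on $G$ and define the modular function by $m(Bg)=\Delta(g)m(B)$. Since $\Delta$ is a homomorphism, it takes arbitrarily small values unless $G$ is unimodular.

We also fix a uniformly discrete approximate subgroup $\Lambda$ and a finite set $F$ with $\Lambda^2\subset F\Lambda$. If $U$ is a small open identity neighbourhood, then each left translate of $U$ contains at most one point of $\Lambda$. Hence $\Lambda$ is closed and countable, and
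\begin{equation}\label{UD}
\sup_{y\in G}|\Lambda\cap yL|<\infty\quad\text{for every compact }L\subset G.
\end{equation}

Recall that $P_n\to P$ in $\mathcal C(G)$ means that every point of $P$ is a limit of points $p_n\in P_n$, and that every accumulation point of a sequence $p_n\in P_n$ lies in $P$ (see e.g.\ \cite[Sec.~2.2]{BHS}). By the second condition, $\{(g,P)\mid g\in PK\}$ is closed in $G\times\mathcal C(G)$ when $K$ is compact. This gives all the measurability needed below.

\subsection{A volume estimate}

\begin{lemma}\label{Volume}
Let $P\in X_\Lambda$ and let $K,L\subset G$ be compact. Then there is a constant $C=C(P,K,L)$ such that
\[
m(L\cap PKg)\le C\,\Delta(g)\quad\text{for all }g\in G.
\]
\end{lemma}

\begin{proof}
Write $P=\lim g_n\Lambda$. Any $p,q\in P$ are limits of points $g_n\lambda_n$ and $g_n\lambda_n'$ with $\lambda_n,\lambda'_n\in\Lambda$, so $p^{-1}q=\lim\lambda_n^{-1}\lambda_n'$. As $F\Lambda$ is closed, we get (cf.\ \cite[Lemma~4.6]{BH})
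\begin{equation}\label{Differences}
P^{-1}P\subset F\Lambda .
\end{equation}
We may assume that $P$ contains a point $p$, so that $P\subset pF\Lambda$. Taking inverses and using $\Lambda=\Lambda^{-1}$ and \eqref{UD}, we find
\[
N:=\sup_{y\in G}|P\cap Ly^{-1}|\le\sum_{f\in F}\sup_{y\in G}|\Lambda\cap yL^{-1}pf|<\infty .
\]
Thus every $y\in G$ lies in at most $N$ of the sets $q^{-1}L$ with $q\in P$. By left-invariance of $m$,
\[
m(L\cap PKg)\le\sum_{q\in P}m(q^{-1}L\cap Kg)\le N\,m(Kg)=N\,m(K)\,\Delta(g).\qedhere
\]
\end{proof}

\subsection{The unimodularity theorem}\label{SecProof}

\begin{proof}[Proof of Theorem \ref{Main}]
In both cases there are a probability measure $\nu$ on $X_\Lambda$, a compact identity neighbourhood $K$ and a constant $c>0$ such that
\begin{equation}\label{Dense}
\nu(\{P\mid y\in PK\})=c\quad\text{for all }y\in G.
\end{equation}
If $\Lambda$ is uniform, take the point mass at $\Lambda$ and choose $K$ with $G=\Lambda K$. If $\Lambda$ is strong, take a non-trivial invariant measure. The left-hand side of \eqref{Dense} is then independent of $y$, and it is positive for large $K$ since $G$ is $\sigma$-compact and $\nu(\{\emptyset\})=0$.

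By Fubini's theorem, for every $g\in G$,
\[
\int_{X_\Lambda}m(K\cap PKg)\,d\nu(P)=\int_K\nu(\{P\mid xg^{-1}\in PK\})\,dm(x)=c\,m(K)>0 .
\]
If $G$ is not unimodular, let $g$ run through a sequence with $\Delta(g)\to0$. The integrand on the left is at most $m(K)$, and by Lemma \ref{Volume} it tends to $0$ for every $P$. This contradicts the dominated convergence theorem.
\end{proof}

\begin{remark}
The only property of $P$ used in Lemma \ref{Volume} is \eqref{Differences}. The proof therefore applies unchanged to the $\star$-approximate lattices of \cite{M1}, for which $\nu$ lives on $\{P\in\mathcal C(G)\mid P^{-1}P\subset\overline{\Lambda^2}\}$.
\end{remark}

\section{From invariant to stationary measures}\label{SecStationary}

We now replace the sequence with $\Delta(g)\to0$ by a random walk along which $\Delta$ decays.

\begin{proposition}\label{Escape}
Let $\mu$ be an admissible probability measure on $G$ with $\theta:=\int_G\Delta\,d\mu<1$. Then every $\mu$-stationary probability measure $\nu$ on $X_\Lambda$ is concentrated on $\{\emptyset\}$.
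\end{proposition}

\begin{proof}
Let $K\subset G$ be compact and let $\check\mu$ be the image of $\mu$ under inversion. We have $e\in gxPK$ if and only if $x^{-1}\in PKg$. Since $\nu=\mu^{*n}*\mu*\nu$, this gives
\[
\nu(\{P\mid e\in PK\})=\int_{X_\Lambda}\varphi_n\,d\nu,\quad\text{where}\quad
\varphi_n(P):=\int_G\check\mu(PKg)\,d\mu^{*n}(g)\le 1 .
\]
Let $\eps>0$. Truncating the density of $\check\mu$ with respect to $m$, we find a compact set $L$ and $M>0$ such that $\check\mu(B)\le\eps+M\,m(L\cap B)$ for all Borel sets $B$. By Lemma \ref{Volume},
\[
\varphi_n(P)\le\eps+M\,C(P,K,L)\int_G\Delta\,d\mu^{*n}=\eps+M\,C(P,K,L)\,\theta^n .
\]
Hence $\varphi_n\to0$ pointwise, and $\nu(\{P\mid e\in PK\})=0$ by dominated convergence. Now let $K$ exhaust $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Stationary}]
Choose a strictly positive function $\rho\in L^1(G,m)$, and let $\mu_0$ be the probability measure with density proportional to $\rho/(1+\Delta)$. Then $\int\Delta\,d\mu_0<\infty$. Every left translate $\mu=\delta_s*\mu_0$ is admissible and satisfies $\int\Delta\,d\mu=\Delta(s)\int\Delta\,d\mu_0$. If $G$ is not unimodular, this is less than $1$ for a suitable $s$. By Proposition \ref{Escape}, no uniformly discrete approximate subgroup of $G$ is then an approximate lattice.
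\end{proof}

\section{Approximate lattices in nilpotent groups}\label{SecNilpotent}

In this section $G$ is nilpotent, with upper central series $\{e\}=Z_0\subset Z_1\subset\dots\subset Z_r=G$, where $r\ge1$. We follow the strategy of \cite{BH}. The next lemma replaces their analysis of central extensions by Borel sections and fibres.

\begin{lemma}\label{OneSided}
If $A,S,B\subset G$ satisfy $G=ASB$, then $G=S^r(BA)^r$.
\end{lemma}

\begin{proof}
Let $z\in Z_i$ with $i\ge1$, and write $z=asb$ with $a\in A$, $s\in S$, $b\in B$. Modulo $Z_{i-1}$, the element $z$ agrees with $a^{-1}za=sba$. As $Z_{i-1}$ is normal, we obtain $Z_i\subset SZ_{i-1}BA$. By induction, $Z_i\subset S^i(BA)^i$.
\end{proof}

The second lemma is a known form of the Choquet--Deny theorem (cf.\ \cite{CD,Az}). We include the classical argument for completeness.

\begin{lemma}\label{ChoquetDeny}
If $\mu$ is admissible, then every $\mu$-stationary probability measure $\nu$ on $X_\Lambda$ is invariant.
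\end{lemma}

\begin{proof}
Given $\psi\in C(X_\Lambda)$, set $h(g):=\int\psi(gP)\,d\nu(P)$. This function is bounded and \emph{harmonic}, i.e.\ $h(g)=\int h(gs)\,d\mu(s)$. We must show that it is constant. Assume inductively that $h$ is right $Z_{i-1}$-invariant, and let $z\in Z_i$. Then $h(gsz)=h(gzs)$, so $u(g):=h(gz)-h(g)$ is bounded and harmonic. Since $\mu$ is absolutely continuous,
\[
\sup_{g\in G}|u(gx)-u(g)|\le\|u\|_\infty\|\delta_x*\mu-\mu\|\to0\quad\text{as }x\to e.
\]
Choose $g_n$ with $u(g_n)\to M:=\sup u$. Given $s\in G$ and $\eps>0$, pick an identity neighbourhood $U$ on which the supremum above is at most $\eps$, and pick $k$ with $\mu^{*k}(sU)>0$. Then
\[
M-u(g_n)=\int_G\big(M-u(g_nt)\big)\,d\mu^{*k}(t)\ge\mu^{*k}(sU)\big(M-u(g_ns)-\eps\big).
\]
Hence $u(g_ns)\to M$ for every $s\in G$. For every $N\ge1$ we deduce that
\[
NM=\lim_{n\to\infty}\sum_{j=0}^{N-1}u(g_nz^j)=\lim_{n\to\infty}\big(h(g_nz^N)-h(g_n)\big)\le2\|h\|_\infty,
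\]
so $u\le0$. The same argument for $-h$ gives $u=0$. Thus $h$ is right $Z_i$-invariant, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Nilpotent}]
Let $\Lambda$ be a weak approximate lattice. By Lemma \ref{ChoquetDeny}, its hull carries a non-trivial invariant probability measure, so \eqref{Dense} holds with $c>1/2$ for a large compact set $K$. As in the classical argument for lattices (see \cite[Prop.~2.9]{CM}), for each $g\in G$ there is therefore some $P\in X_\Lambda$ with $e,g\in PK$. By \eqref{Differences},
\[
g\in K^{-1}P^{-1}PK\subset K^{-1}F\Lambda K.
\]
Lemma \ref{OneSided} now gives $G=\Lambda^r(KK^{-1}F)^r$. Finally, $\Lambda^2\subset\Lambda F^{-1}$ by symmetry, so $\Lambda^r\subset\Lambda(F^{-1})^{r-1}$. Hence $G$ is the product of $\Lambda$ and a compact set.
\end{proof}

\end{document}
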